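# Secret key authentication capacity region: strong converse, failure exponents, and the average authentication rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves, Perazzone, Yu and Blum determined the message, typical authentication and key consumption rates that are jointly achievable when an eavesdropping adversary may replace the output of a discrete memoryless channel. Their theorem covers the case in which the message error $\varepsilon$ and the authentication failure tolerance $\delta$ both vanish. We strengthen it in two directions.

First, for every pair of channels, we determine the region for all $\varepsilon,\delta\in[0,1)$. It is unchanged when $\varepsilon+\delta<1$, and outside it $1-\varepsilon-\delta$ is at most exponentially small.

Second, we add the exponent of $\delta$ as a fourth coordinate. One face of the resulting region is the typical authentication region. Another is the average authentication region, for which no matching converse was known. We give single-letter inner and outer bounds, which coincide for binary symmetric pairs, for erasure pairs, and whenever either channel is deterministic. For arbitrary channels, we characterize the average region by a regularized maximal leakage formula. Finally, we prove the conjecture of Graves et al. that the average region can be strictly smaller than the typical one. Under a support condition on the adversary's channel, we determine exactly when this happens.

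## I. Introduction

A receiver that rejects forgeries must set aside some of its possible observations, and these can no longer carry data. Authentication therefore competes with communication for the channel, and it also consumes secret key. We study this trade-off when the adversary sees a noisy copy of the transmission and may replace the receiver's observation by any sequence.

Protection against this adversary has been measured in two ways. The *average* authentication rate is the exponent of the expected forgery probability. The *typical* authentication rate, introduced in [1], is the exponent that holds outside a failure event of probability $\delta$. The main theorem of [1] gives the capacity region for the typical rate as $\delta$ and the message error tend to zero. It does not say whether a fixed $\delta$ would permit better rates, nor what it costs to make $\delta$ exponentially small. The second question matters in practice, since nothing is guaranteed on the failure event.

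Keyed authentication over noiseless channels goes back to Simmons [4]. Lai, El Gamal and Poor [5] used channel noise to hide a short key, and Gungor and Koksal [6] gave achievable exponents for keys of positive rate. Perazzone et al. [2], [3] improved these inner bounds on the average region and left the converse open. The closest earlier converse that we know is due to Graves and Wong [7]. They derive necessary conditions on the average forgery exponent that reflect atypical channel behaviour, leaving message error aside. In [1] it is conjectured that the average region is in general strictly smaller than the typical region. Strong converses are known for the related wiretap problem [8], [14], but they concern secrecy of a message and do not involve forgery or a key budget.

This paper answers the first question for all channels, answers the second for several classes of channels, and proves the conjecture. The converses rest on one attack, which mixes impersonation with key guessing and is then spread over a list of forgeries. We do not obtain a single-letter formula for arbitrary channels when the exponent of $\delta$ is positive. In that generality we have single-letter bounds, together with a regularized formula for the average region.

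Section II defines the model and Section III recalls the earlier results that we use. The results are stated in Section IV and evaluated in Section V. Proofs are in the appendices.

### A. Notation

Alphabets are finite, logarithms are to base 2, and $|a|^+=\max\{a,0\}$. Bold letters denote sequences of length $n$ and $n$-fold product channels. The set $\mathcal P(\mathcal Y|\mathcal X)$ consists of the channels from $\mathcal X$ to $\mathcal Y$. Entropy, mutual information, divergence and expectation are written $\mathbb H,\mathbb I,\mathbb D,\mathbb E$. Binary entropy and binary divergence are $h$ and $d$.

The legitimate channel is $t\in\mathcal P(\mathcal Y|\mathcal X)$, with capacity $C$. The adversary's channel is $q\in\mathcal P(\mathcal Z|\mathcal X)$. We put $\Lambda=\max\{|\mathcal Y|,|\mathcal Z|\}$.

An *auxiliary triple* is any triple $(W,U,X)$ of finite random variables with $X\in\mathcal X$. Then $Y$ and $Z$ are the outputs of $t$ and $q$ on input $X$. Replacing $U$ by $(U,W)$ changes none of the quantities below, so the chain $W-U-X$ used in [1] may be assumed.

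For a test channel $v$ in $\mathcal P(\mathcal Z|\mathcal X)$ or $\mathcal P(\mathcal Z|\mathcal W,\mathcal U,\mathcal X)$, with output $Z_v$, define
$$
D(v)=\mathbb E\,\mathbb D\big(v(\cdot|W,U,X)\,\big\|\,q(\cdot|X)\big),\qquad S(v)=\mathbb I(Y;U|W)-\mathbb I(Z_v;U|W).
$$
If $v$ depends only on $x$ and $X\sim p$, we also write $D(v)=\mathbb D(v\|q|p)$.

## II. Model

We use the model of [1]. Alice has a uniform message $M\in\mathcal M$ and shares an independent uniform key $K\in\mathcal K$ with Bob. She draws $\mathbf X$ from an encoder $f\in\mathcal P(\mathcal X^n|\mathcal M,\mathcal K)$. The channels $\mathbf t$ and $\mathbf q$ produce $\mathbf Y$ and $\mathbf Z$. Only their marginal laws matter, so we take them to be independent given $\mathbf X$.

Bob's decoder is $\varphi\in\mathcal P(\mathcal M\cup\{!\}|\mathcal Y^n,\mathcal K)$, where $!$ means rejection. The adversary, Gríma, knows the code. He may replace $\mathbf Y$ by a sequence drawn from an attack $\psi\in\mathcal P(\mathcal Y^n|\mathcal Z^n)$.

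### A. Operational definitions

A code has message rate $n^{-1}\log|\mathcal M|$, key consumption rate $n^{-1}\log|\mathcal K|$, and message error $\varepsilon=1-\mathbb E\,\varphi(M|\mathbf Y,K)$. The conditional forgery probability is
$$
\omega_\psi(\mathbf z,m,k)=\sum_{\mathbf y}\psi(\mathbf y|\mathbf z)\,\varphi(\mathcal M\setminus\{m\}|\mathbf y,k).
$$
The failure tolerance at rate $\alpha$ and the average forgery probability are
$$
\delta(\alpha)=\sup_\psi\Pr\big(\omega_\psi(\mathbf Z,M,K)\ge2^{-n\alpha}\big),\qquad \bar\omega=\sup_\psi\mathbb E\,\omega_\psi(\mathbf Z,M,K).
$$
In [1] the inequality inside the probability is strict. The difference is absorbed by changing $\alpha$ by $1/n$.

All regions below consist of points with $r>0$ and nonnegative remaining coordinates, and closures are taken within that set. A sequence of codes, one for each $n$, *has rates* $(r,\kappa)$ if its message rates satisfy $\liminf r_n\ge r$ and its key rates satisfy $\limsup\kappa_n\le\kappa$.

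**Definition 1.** Let $\varepsilon,\delta\in[0,1)$. The region $\mathcal C_{\rm TA}(\varepsilon,\delta)$ consists of the $(r,\alpha,\kappa)$ for which some sequence of codes with rates $(r,\kappa)$ has $\limsup\varepsilon_n\le\varepsilon$ and $\limsup\delta_n(\alpha_n)\le\delta$ for some $\alpha_n\to\alpha$. We write $\mathcal C_{\rm TA}=\mathcal C_{\rm TA}(0,0)$.

The average region $\mathcal C_{\rm AA}$ is defined by requiring instead that $\varepsilon_n\to0$ and $\bar\omega_n\le2^{-n\alpha+o(n)}$.

These regions are closed, by a diagonal argument.

**Definition 2.** A quadruple $(r,\alpha,\kappa,E)$ of positive numbers is *achievable* if some sequence of codes with rates $(r,\kappa)$ has $\varepsilon_n\to0$ and $\delta_n(\alpha)\le2^{-nE+o(n)}$. The *failure exponent region* $\mathcal C$ is the closure of the set of achievable quadruples.

Throughout, we write $\tau=\alpha+E$.

## III. Background

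### A. The typical authentication capacity region

**Theorem 3** (main theorem of [1]). *$\mathcal C_{\rm TA}$ is the set of $(r,\alpha,\kappa)$ such that, for some auxiliary triple,*
$$
r+\alpha\le\mathbb I(Y;U,W),\qquad 2\alpha-\kappa\le S(q),\qquad\alpha\le\kappa. \tag{1}
$$

We use the following consequence of the support lemma, proved in [1, Appendix D-C]. Fix $v\in\mathcal P(\mathcal Z|\mathcal X)$. Any auxiliary triple can be replaced by one whose alphabet sizes are bounded in terms of $|\mathcal X|$, without changing $p_X$, $\mathbb I(Y;U,W)$, $\mathbb I(Y;U|W)$ or $\mathbb I(Z_v;U|W)$. We may therefore pass to limits of triples, and we refer to this step as *compactness*.

### B. Lai's and Simmons' strategies

Lai's strategy [5] transmits the key and relies on channel noise to hide it. Simmons' strategy [4] needs no noise, but spends two key bits for each bit of protection. The codes of [1]–[3] combine the two, and so does ours. For Simmons' part we use the polynomial tag of den Boer [12]. For Lai's part we use a type-counting bound on correct decoding, in the manner of Dueck and Körner [13].

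### C. Change of measure

Gu and Effros [9] and Tyagi and Watanabe [8] prove strong converses by conditioning on the event that a code works and accounting for the resulting divergence. We use their method in place of the information stabilization of [7], on which the converse in [1] relies. For positive $E$ we also replace $q$ by a test channel, as in the usual proof of the sphere-packing bound [10].

## IV. Main Contributions

We begin with the direct result. For an auxiliary triple and $v\in\mathcal P(\mathcal Z|\mathcal W,\mathcal U,\mathcal X)$, put
$$
G(v)=\max\{0,\ S(v),\ \mathbb I(Y;U,W)-\mathbb I(Z_v;U,W)\},\qquad
\Gamma_E=\min_{v:\,D(v)\le E}\,[D(v)+G(v)].
$$

**Theorem 4.** *If some auxiliary triple satisfies*
$$
r+\tau\le\mathbb I(Y;U,W),\qquad 2\tau-\kappa\le\Gamma_E,\qquad\tau\le\kappa, \tag{2}
$$
*then $(r,\alpha,\kappa,E)\in\mathcal C$.*

See Appendix A for proof.

The term $D(v)$ is the exponent of the probability that Gríma's channel behaves like $v$. The term $G(v)$ is the secrecy that remains when it does. At $\alpha=0$ this is an inner bound of the kind given in [2], [3], and we claim no novelty for that face.

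The converse has the same form, with test channels that depend only on $x$.

**Theorem 5.** *If $(r,\alpha,\kappa,E)\in\mathcal C$, then $\tau\le\kappa$ and there is a distribution $p$ on $\mathcal X$ with the following property. For every $v\in\mathcal P(\mathcal Z|\mathcal X)$ with $\mathbb D(v\|q|p)\le E$, some auxiliary triple with $X\sim p$ satisfies*
$$
r+\tau\le\mathbb I(Y;U,W),\qquad 2\tau-\kappa\le\mathbb D(v\|q|p)+S(v). \tag{3}
$$

See Appendices B and C for proof.

Our first main theorem removes the assumption of vanishing $\varepsilon$ and $\delta$ from Theorem 3. Measure the violation of (1) by
$$
\Delta(r,\alpha,\kappa)=\min_{(W,U,X)}\max\{0,\ r+\alpha-\mathbb I(Y;U,W),\ 2\alpha-\kappa-S(q),\ \alpha-\kappa\}.
$$
This function is continuous and vanishes exactly on the region (1).

**Theorem 6.** *For every pair $(t,q)$, every $\alpha$, and every code of blocklength $n$, message rate $r$ and key rate $\kappa$,*
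$$
1-\varepsilon-\delta(\alpha)\le4\cdot2^{-n\min\{r,\ 1,\ \Delta(r,\alpha,\kappa)^2/(576\Lambda)\}}. \tag{4}
$$
*Moreover, for $\varepsilon,\delta\in[0,1)$,*
$$
\mathcal C_{\rm TA}(\varepsilon,\delta)=
\begin{cases}\text{the region (1)},&\varepsilon+\delta<1,\\ \{(r,\alpha,\kappa):r\le C\},&\varepsilon+\delta\ge1.\end{cases}
$$

See Appendix D for proof.

Thus, for fixed $\varepsilon+\delta<1$ and $r$ bounded away from zero, a code can violate (1) by only $O(n^{-1/2})$. The remainder in the converse of [1] vanishes only when $\varepsilon$ and $\delta$ do, and it contains a term of order $n^{-1/(2|\mathcal X|\Lambda+2)}\log n$.

The second main theorem places both authentication metrics in one region and identifies that region in several cases. Recall that $t$ is *less noisy* than $v$ if $\mathbb I(Y;U)\ge\mathbb I(Z_v;U)$ for all $(U,X)$. Call two channels *comparable* if one is less noisy than the other.

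**Theorem 7.**

*(a) For every pair $(t,q)$,*
$$
(r,\alpha,\kappa,0)\in\mathcal C\iff(r,\alpha,\kappa)\in\mathcal C_{\rm TA},\qquad
(r,0,\kappa,E)\in\mathcal C\iff(r,E,\kappa)\in\mathcal C_{\rm AA}.
$$

*(b) If $t$ is deterministic and $q$ is arbitrary, then $\mathcal C$ is the set of quadruples such that, for some $X\sim p$,*
$$
r+\tau\le\mathbb H(Y),\qquad\tau\le\kappa,\qquad2\tau-\kappa\le\min_{v:\,\mathbb D(v\|q|p)\le E}\big[\mathbb D(v\|q|p)+\mathbb H(Y|Z_v)\big].
$$

*(c) If $q$ is deterministic and $t$ is arbitrary, then $(r,\alpha,\kappa,E)\in\mathcal C$ if and only if $(r,\tau,\kappa)\in\mathcal C_{\rm TA}$.*

*(d) Fix $E$, and for $X\sim p$ let*
$$
F_E(p)=\min_{v:\,\mathbb D(v\|q|p)\le E}\big[\mathbb D(v\|q|p)+|\mathbb I(Y;X)-\mathbb I(Z_v;X)|^+\big].
$$
*Suppose that for every $p$ some minimizer is comparable with $t$. Then $(r,\alpha,\kappa,E)\in\mathcal C$ if and only if, for some $p$,*
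$$
r+\tau\le\mathbb I(Y;X),\qquad\tau\le\kappa,\qquad2\tau-\kappa\le F_E(p).
$$

See Appendix E for proof.

For arbitrary channels the average region has an exact regularized description. It involves the maximal leakage [11],
$$
\mathcal L(U\to Z)=\log\sum_z\max_{u:\,p(u)>0}p(z|u).
$$

**Theorem 8.** *For every pair $(t,q)$, the region $\mathcal C_{\rm AA}$ is the closure of the set of $(r,\alpha,\kappa)$ such that, for some $\ell\ge1$ and some finite $(U,X^\ell)$,*
$$
r+\alpha\le\tfrac1\ell\,\mathbb I(Y^\ell;U),\qquad\alpha\le\kappa,\qquad2\alpha-\kappa\le\tfrac1\ell\big[\mathbb I(Y^\ell;U)-\mathcal L(U\to Z^\ell)\big].
$$

See Appendix F for proof.

Although this formula is not single-letter, the conjecture of [1] has a single-letter answer. Let $\mathcal C_0$ be the part of the region (1) obtained from triples with $\mathbb I(Z;U|W)=0$. For $R\le C$, let
$$
\sigma(R)=\max\{S(q):\mathbb I(Y;U,W)\ge R\}.
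$$
The *secrecy face* of $\mathcal C_{\rm TA}$ consists of its points with $2\alpha-\kappa=\sigma(r+\alpha)$.

**Theorem 9.** *For every pair $(t,q)$ we have $\mathcal C_0\subseteq\mathcal C_{\rm AA}\subseteq\mathcal C_{\rm TA}$. Suppose that some output $z_0$ has $q(z_0|x)>0$ for all $x$. Then:*

*(a) A point of the secrecy face belongs to $\mathcal C_{\rm AA}$ if and only if it belongs to $\mathcal C_0$.*

*(b) $\mathcal C_{\rm AA}=\mathcal C_{\rm TA}$ if and only if $\mathcal C_0=\mathcal C_{\rm TA}$.*

*(c) If the rows of $q$ are also linearly independent, then $\mathcal C_{\rm AA}=\mathcal C_{\rm TA}$ if and only if the secrecy capacity $\sigma(0)$ is zero.*

See Appendix G for proof.

So the two metrics agree on the secrecy face only where an optimal input reveals nothing about $U$ to Gríma beyond $W$. For deterministic $q$ they always agree, by Theorem 7(a) and (c).

## V. Examples

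### A. Binary symmetric channels

Let $t$ and $q$ have crossover probabilities $\lambda_t,\lambda_q\le1/2$. If $\lambda_t\ge\lambda_q$, Theorem 7(d) applies with minimizer $q$. The region is then $r+\tau\le1-h(\lambda_t)$, $2\tau\le\kappa$.

Suppose that $\lambda_t<\lambda_q$, and let $\lambda_E$ be the smallest $\lambda\in[\lambda_t,\lambda_q]$ with $d(\lambda\|\lambda_q)\le E$. Then $\mathcal C$ is exactly
$$
r+\tau\le1-h(\lambda_t),\qquad\tau\le\kappa,\qquad
2\tau-\kappa\le h(\lambda_q)-h(\lambda_t)-(\lambda_q-\lambda_E)\log\frac{1-\lambda_q}{\lambda_q}. \tag{5}
$$

To prove this, put $\chi(\lambda)=d(\lambda\|\lambda_q)+h(\lambda)$, which is affine and nondecreasing in $\lambda$. The last bound in (5) equals $\chi(\lambda_E)-h(\lambda_t)$.

For the converse, apply Theorem 5 with $v$ binary symmetric with crossover $\lambda_E$. For every $p$, its divergence is $d(\lambda_E\|\lambda_q)$. Since $v$ is degraded with respect to $t$, identity (16) below gives
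$$
S(v)\le\mathbb I(Y;X)-\mathbb I(Z_v;X)\le h(\lambda_E)-h(\lambda_t).
$$

For the direct part, take $W$ constant and $U=X$ uniform in Theorem 4. Let $D(v)\le E$ and put $\lambda=\Pr(Z_v\ne X)$. Then $D(v)+\mathbb H(Z_v|X)=\chi(\lambda)$, and $D(v)\ge d(\lambda\|\lambda_q)$ by convexity. There are two cases.

- If $\lambda\ge\lambda_E$, then $D(v)+G(v)\ge\chi(\lambda)-h(\lambda_t)\ge\chi(\lambda_E)-h(\lambda_t)$.
- If $\lambda<\lambda_E$, then $d(\lambda\|\lambda_q)\le E$ forces $\lambda_E=\lambda_t$. Hence $D(v)\ge d(\lambda_t\|\lambda_q)=\chi(\lambda_E)-h(\lambda_t)$.

This proves (5).

Now set $\alpha=0$. If $E\ge d(\lambda_t\|\lambda_q)$, the last bound in (5) equals $d(\lambda_t\|\lambda_q)$. Otherwise both of these numbers are at least $E$, and neither imposes a constraint beyond $E\le\kappa$. Therefore
$$
\mathcal C_{\rm AA}=\{(r,\alpha,\kappa):\ r+\alpha\le1-h(\lambda_t),\ \ \alpha\le\kappa,\ \ 2\alpha-\kappa\le d(\lambda_t\|\lambda_q)\}.
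$$
This shows that the inner bound evaluated in [3] is optimal for these channels. In $\mathcal C_{\rm TA}$ the last bound is $h(\lambda_q)-h(\lambda_t)$. For $\lambda_t=0.1$ and $\lambda_q=0.15$, the channel saves up to about $0.141$ key bits per symbol under the typical metric, and only about $0.016$ under the average metric.

### B. Erasure channels

Let $t$ and $q$ be erasure channels on $\mathcal X$ with erasure probabilities $e_t$ and $e_q$. Then $\mathcal C$ is given by $r+\tau\le(1-e_t)\log|\mathcal X|$, $\tau\le\kappa$, and
$$
2\tau-\kappa\le\min_{e:\,d(e\|e_q)\le E}\big[d(e\|e_q)+|e-e_t|^+\log|\mathcal X|\big].
$$

For the converse, use the minimizing erasure channel in Theorem 5. It is comparable with $t$, so $S(v)\le|e-e_t|^+\log|\mathcal X|$ by (16).

For the direct part, take $W$ constant and $U=X$ uniform. Both $D(v)$ and
$$
D(v)-\mathbb I(Z_v;X)=-\mathbb H(Z_v)-\mathbb E\log q(Z_v|X)
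$$
are convex in $v$. Hence $D(v)+G(v)$ is convex. Averaging over permutations of $\mathcal X$ shows that its constrained minimum is attained by an erasure channel.

## Appendix A: Proof of Theorem 4

### A. Reduction to strict inequalities

Fix the auxiliary alphabets. The joint laws of $(W,U,X,Z_v)$ that vanish wherever $q(z|x)=0$ form a compact set, on which $D$ and $G$ are continuous. Hence $\Gamma_E$ is lower semicontinuous in $(p_{WUX},E)$.

Given a small $\theta>0$, choose $\xi\in(0,\theta)$ with $\Gamma_{E+\xi}\ge\Gamma_E-\theta$. Then $(r-3\theta,\alpha+\xi,\kappa+6\theta,E+\xi)$ satisfies (2) strictly. Since $\mathcal C$ is closed, we may assume that $\alpha,E>0$ and that (2) is strict.

Now fix $\theta>0$ with
$$
r+\tau+2\theta<\mathbb I(Y;U,W),\qquad2\tau-\kappa+3\theta<\Gamma_E. \tag{6}
$$

### B. The channel code

Choose $n$-types $p_n\to p_{WUX}$. Put
$$
R_0=|\mathbb I(Y;W)-\theta|^+,\qquad R_1=|\mathbb I(Y;U|W)-\theta|^+,\qquad N_j=2^{\lfloor nR_j\rfloor}.
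$$
Draw $N_0$ sequences $\mathbf w(i_0)$ independently and uniformly from the type class of the $W$-marginal of $p_n$. For each of them, draw $N_1$ sequences $\mathbf u(i_0,i_1)$ independently and uniformly from the conditional type class. To send the index $I=(i_0,i_1)$, draw $\mathbf X$ uniformly among the sequences that give $(\mathbf w,\mathbf u,\mathbf X)$ the type $p_n$.

Bob looks for a unique index whose codewords have, with $\mathbf y$, a joint type in a small fixed neighbourhood of $p_{WUY}$. The transmitted index passes with probability tending to one, by the law of large numbers. For a small enough neighbourhood and large $n$, type counting gives the following bounds.

- A wrong index with the same $i_0$ passes with probability at most $2^{-n(\mathbb I(Y;U|W)-\theta/2)}$.
- An index with a different $i_0$ passes with probability at most $2^{-n(\mathbb I(Y;U,W)-\theta/2)}$.

There are $N_1-1$ and $(N_0-1)N_1$ such indices, respectively, so the union bound tends to zero. Fix codebooks whose error probability for uniform $I$ tends to zero.

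Let $T$ be the joint type of $(\mathbf w,\mathbf u,\mathbf X,\mathbf Z)$, and write its values as $p_n\times v$. In the rest of this appendix, $D(v)$ and $G(v)$ are evaluated under $p_n$. The type $T$ is independent of $I$, and each value has probability at most $2^{-nD(v)}$.

For a random variable $A$, define
$$
g_T(A)=\sum_{\mathbf z}\max_a\Pr(A=a,\mathbf Z=\mathbf z\mid T).
$$
Given $I$ and $T$, permutation symmetry makes $\mathbf Z$ uniform on a conditional type class of size $2^{n\mathbb H(Z_v|U,W)-O(\log n)}$. The union of these classes over all indices has size at most
$$
\min\{2^{n\mathbb H(Z_v)},\ N_02^{n\mathbb H(Z_v|W)}\}.
$$
Also $g_T(I)\le1$. Hence, uniformly in $T$,
$$
g_T(I)\le2^{-n(G(v)-2\theta)+o(n)}. \tag{7}
$$

### C. The authentication code

Put
$$
\beta=\min\{\tau,\kappa-\tau\}>0,\qquad\ell_1=\lceil n(\tau-\beta)\rceil,\qquad\ell_2=\lceil n\beta\rceil.
$$
The key is $(K_1,K_2,K_3)$, with $K_1\in\{0,1\}^{\ell_1}$ and $K_2,K_3\in{\rm GF}(2^{\ell_2})$. Its length is at most $n\kappa+3$.

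The message has $\log(N_0N_1)-\ell_1-\ell_2$ bits, which is at least $nr$ for large $n$ by (6). Pad it with zeros and read it as field elements $m_1,\dots,m_\nu$, where $\nu=O(1)$. Let $H_a(m)=\sum_{j=1}^\nu m_ja^j$.

Identify channel indices with bit strings. Alice sends
$$
I=(J,\ K_1\oplus o_J),\qquad\text{where }J=(M,\ H_{K_2}(M)+K_3).
$$
The public offsets $o_j\in\{0,1\}^{\ell_1}$ are chosen below. Bob accepts a decoded index exactly when it has this form for his key and some message, and he then outputs that message.

For any offsets, $I$ is uniform and independent of $K_2$. In particular, the message error tends to zero.

To choose the offsets, first draw them independently and uniformly. Fix $T$ and $\mathbf z$. Let
$$
\pi_{j,k}=\Pr(I=(j,k),\mathbf Z=\mathbf z\mid T),
$$
which does not depend on the offsets, and suppose that $\pi^*=\max_{j,k}\pi_{j,k}>0$. Then
$$
\Sigma_k:=\Pr(K_1=k,\mathbf Z=\mathbf z\mid T)=\sum_j\pi_{j,k\oplus o_j}
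$$
is a sum of independent variables in $[0,\pi^*]$, with mean $\mu=2^{-\ell_1}\Pr(\mathbf Z=\mathbf z|T)$.

Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbb E\,e^{\Sigma_k/\pi^*}\le e^{2\mu/\pi^*}$. Jensen's inequality gives
$$
\mathbb E\max_k\Sigma_k\le\pi^*\ln\sum_k\mathbb E\,e^{\Sigma_k/\pi^*}\le\ell_1\pi^*+2\mu.
$$
Summing over $\mathbf z$ yields $\mathbb E\,g_T(K_1)\le\ell_1g_T(I)+2^{1-\ell_1}$. Divide by the right side and sum over the polynomially many types. Some choice of offsets then satisfies, for all $T$ simultaneously,
$$
g_T(K_1)\le n^{O(1)}\big(g_T(I)+2^{-\ell_1}\big). \tag{8}
$$

### D. Authentication analysis

A forged sequence that decodes to an index determines a message $m'$, a tag, and a guess for $K_1$. Given $I$, $\mathbf Z$, $T$ and the forged sequence, $K_2$ is uniform.

If $m'\ne M$, acceptance requires that the guess be correct and that $H_{K_2}(m')-H_{K_2}(M)$ equal the difference of the two tags. The latter is a nonconstant polynomial equation in $K_2$ of degree at most $\nu$. Therefore every attack satisfies
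$$
\mathbb E[\omega_\psi|T]\le\nu2^{-\ell_2}g_T(K_1).
$$
Markov's inequality, applied conditionally on $T$, and (8) give
$$
\delta(\alpha)\le\sum_v2^{-nD(v)}\min\Big\{1,\ n^{O(1)}2^{n\alpha}\big(2^{-n\tau}+2^{-n\beta}g_T(I)\big)\Big\}.
$$

We claim that each summand is at most $2^{-nE+o(n)}$. This is immediate if $D(v)>E$, and also if $\beta=\tau$.

In the remaining case, $\beta=\kappa-\tau$ and $D(v)\le E$. Lower semicontinuity and (6) give $D(v)+G(v)-2\theta\ge2\tau-\kappa$ for large $n$. By (7),
$$
2^{-nD(v)-n\beta}g_T(I)\le2^{-n\tau+o(n)},
$$
and the claim follows because $\tau-\alpha=E$. There are polynomially many summands, so the quadruple is achievable. ∎

## Appendix B: Lemmas for the converses

Fix a code with rates $r$ and $\kappa$, and fix $\eta\in(0,1)$. Define
$$
\mathcal B_k(m)=\{\mathbf y:\varphi(m|\mathbf y,k)\ge\eta\},\qquad\mathcal B_k=\bigcup_m\mathcal B_k(m),\qquad a(k)=p_{\mathbf Y}(\mathcal B_k).
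$$
Partition $\mathcal B_k$ into parts indexed by messages, with part $m$ contained in $\mathcal B_k(m)$. Let $m^*(k)$ index a part of largest $p_{\mathbf Y}$-mass. Put
$$
\mathcal S=\{(m,k):m\ne m^*(k),\ a(k)>0\},\qquad\mathcal E=\{\mathbf Y\in\mathcal B_K(M),\ (M,K)\in\mathcal S\}.
$$
The event $\{\mathbf Y\in\mathcal B_K,\ a(K)=0\}$ has probability zero. Since $\mathbb E\,\varphi(M|\mathbf Y,K)=1-\varepsilon$, it follows that
$$
\Pr(\mathcal E)\ge1-\min\Big\{\varepsilon+\eta,\ \frac{\varepsilon}{1-\eta}\Big\}-2^{-nr}. \tag{9}
$$

### A. The attack

**Lemma 10.** *Let $\rho\in\mathcal P(\mathcal K|\mathcal Z^n)$, and put*
$$
b(\mathbf z,m,k)=\tfrac14\big(a(k)+\rho(k|\mathbf z)\big)\,1\{(m,k)\in\mathcal S\}.
$$
*Some attack satisfies $\omega_\psi\ge\eta b$ everywhere. Moreover, for every integer $L$ with $1\le L\le\eta2^{n\alpha}$,*
$$
\delta(\alpha)\ge\tfrac12\,\mathbb E\min\{1,\ L\,b(\mathbf Z,M,K)\}. \tag{10}
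$$

*Proof.* Take
$$
\psi(\cdot|\mathbf z)=\tfrac12p_{\mathbf Y}+\tfrac12\sum_k\rho(k|\mathbf z)\,p_{\mathbf Y}(\cdot|\mathcal B_k),
$$
where the conditional law is arbitrary if $a(k)=0$. For $(m,k)\in\mathcal S$, part $m$ carries at most half the mass of $\mathcal B_k$. Hence $\psi(\cdot|\mathbf z)$ gives probability at least $b(\mathbf z,m,k)$ to $\bigcup_{m'\ne m}\mathcal B_k(m')$. This proves the first claim.

For each $\mathbf z$, draw $L$ independent samples from $\psi(\cdot|\mathbf z)$. Let $\psi'(\cdot|\mathbf z)$ be their empirical distribution. If any sample lies in $\bigcup_{m'\ne m}\mathcal B_k(m')$, then
$$
\omega_{\psi'}(\mathbf z,m,k)\ge\eta/L\ge2^{-n\alpha}.
$$
This happens with probability at least $1-(1-b)^L\ge\frac12\min\{1,Lb\}$. Averaging over $(\mathbf Z,M,K)$ shows that some realization of $\psi'$ attains (10). ∎

### B. Information inequalities after conditioning

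**Lemma 11.** *Let $\mathcal G\subseteq\mathcal E$ have probability at least $2^{-c}$. Under a law $\tilde P$, let $(M,K,\mathbf Y)$ be distributed as it is conditionally on $\mathcal G$, and let $\mathbf Z$ be jointly distributed with it in any way. Using tildes for quantities computed under $\tilde P$,*
$$
\tilde{\mathbb I}(\mathbf Y;K)\ge\tilde{\mathbb E}\log\frac1{\tilde P_{\mathbf Y}(\mathcal B_K)},\qquad\tilde P_{\mathbf Y}(\mathcal B_k)\le2^ca(k), \tag{11}
$$
$$
\tilde{\mathbb I}(\mathbf Y;M,K)\ge\tilde{\mathbb I}(\mathbf Y;K)+nr-c-\log\tfrac1\eta, \tag{12}
$$
$$
\tilde{\mathbb I}(\mathbf Y;M,K)-\tilde{\mathbb I}(\mathbf Z;M,K)\ge\tilde{\mathbb I}(\mathbf Y;K)+\tilde{\mathbb H}(K|\mathbf Z)-n\kappa-\log\tfrac1\eta. \tag{13}
$$

*Proof.* Conditioning on $\mathcal G$ multiplies probabilities by at most $2^c$, so its divergence from the original law is at most $c$. Under $\tilde P$ we have $\mathbf Y\in\mathcal B_K$ almost surely. The log-sum inequality, applied for each $k$, gives (11).

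The chain rule for divergence gives $\tilde{\mathbb H}(M|K)\ge nr-c$. For each $(\mathbf y,k)$, at most $1/\eta$ messages satisfy $\mathbf y\in\mathcal B_k(m)$. Thus $\tilde{\mathbb H}(M|\mathbf Y,K)\le\log(1/\eta)$, which proves (12).

Finally, the left side of (13) equals
$$
\tilde{\mathbb I}(\mathbf Y;K)+\tilde{\mathbb H}(K|\mathbf Z)-\tilde{\mathbb H}(K)+\tilde{\mathbb H}(M|\mathbf Z,K)-\tilde{\mathbb H}(M|\mathbf Y,K).
$$
The same estimate and $\tilde{\mathbb H}(K)\le n\kappa$ give (13). ∎

### C. Single-letterization

**Lemma 12.** *Let $v\in\mathcal P(\mathcal Z|\mathcal X)$, and let $\tilde P$ be a law of $(M,K,\mathbf X,\mathbf Y,\mathbf Z)$ with*
$$
\mathbb D\big(\tilde P_{\mathbf{YZ}|MK\mathbf X}\,\big\|\,\mathbf t\times\mathbf v\,\big|\,\tilde P_{MK\mathbf X}\big)\le c.
$$
*There is an auxiliary triple, with $p_X$ the average of the laws of $X_1,\dots,X_n$, such that*
$$
\begin{aligned}
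n^{-1}\tilde{\mathbb I}(\mathbf Y;M,K)&\le\mathbb I(Y;U,W)+6\sqrt{\Lambda c/n},\\
n^{-1}\big[\tilde{\mathbb I}(\mathbf Y;M,K)-\tilde{\mathbb I}(\mathbf Z;M,K)\big]&\le S(v)+12\sqrt{\Lambda c/n}.
\end{aligned}
$$

*Proof.* For distributions $P'$ and $P$ on at most $\Lambda$ points,
$$
|\mathbb H(P')-\mathbb H(P)|\le3\sqrt{\Lambda\,\mathbb D(P'\|P)}. \tag{14}
$$
Indeed, $s\mapsto-s^2\ln s^2$ is 2-Lipschitz on $[0,1]$. The entropy difference in nats is therefore at most $2\sqrt\Lambda\,\|\sqrt{P'}-\sqrt P\|_2$. The square of this norm is at most the divergence in nats, and $2/\sqrt{\ln2}<3$.

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of the other variables. Put
$$
W=(Y_1^{J-1},Z_{J+1}^n,J),\qquad U=(M,K,W),\qquad X=X_J.
$$
The chain rule and the Csiszár sum identity [10] hold for arbitrary joint laws. They give
$$
\begin{aligned}
n^{-1}\tilde{\mathbb I}(\mathbf Y;M,K)&\le\tilde{\mathbb I}(Y_J;U,W),\\
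n^{-1}\big[\tilde{\mathbb I}(\mathbf Y;M,K)-\tilde{\mathbb I}(\mathbf Z;M,K)\big]&=\tilde{\mathbb I}(Y_J;U|W)-\tilde{\mathbb I}(Z_J;U|W).
\end{aligned}\tag{15}
$$

Expand the assumed divergence by revealing first $\mathbf Z$ and then $Y_1,\dots,Y_n$. Discard the term for $\mathbf Z$, and use convexity to remove the extra conditioning. This gives
$$
\tilde{\mathbb E}\,\mathbb D\big(\tilde P_{Y_J|U,W,X}\,\big\|\,t(\cdot|X)\big)\le c/n.
$$
Revealing first $\mathbf Y$ and then $Z_n,\dots,Z_1$ gives the same bound for $Z_J$ and $v$.

Now let $Y$ and $Z_v$ be the outputs of $t$ and $v$ on input $X$. By convexity, the conditional divergence of $Y_J$ from $Y$ is at most $c/n$, whether we condition on $(U,W)$, on $W$, or on nothing. The same holds for $Z_J$ and $Z_v$. By (14) and Jensen's inequality, replacing $(Y_J,Z_J)$ by $(Y,Z_v)$ changes each entropy on the right of (15) by at most $3\sqrt{\Lambda c/n}$. The first line involves two entropies and the second involves four. ∎

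## Appendix C: Proof of Theorem 5

### A. Conditioning on a type

First let $(r,\alpha,\kappa,E)$ be achievable, so that $\alpha,E>0$. Take
$$
\eta=\tfrac14,\qquad L=\lfloor2^{n\alpha}/4\rfloor,\qquad\theta=n^{-1/4}.
$$
By (9), $\Pr(\mathcal E)\ge1/2$ for large $n$. Hence there is a type $p_n$ such that
$$
\mathcal G=\mathcal E\cap\{\mathbf X\text{ has type }p_n\}
$$
has probability at least $2^{-c}$, where $c=1+|\mathcal X|\log(n+1)$. Pass to a subsequence on which $p_n\to p$.

Fix $v$ such that $v(z|x)=0$ whenever $q(z|x)=0$, and such that $D:=\mathbb D(v\|q|p)<E$. Under $\tilde P$, let $(M,K,\mathbf X,\mathbf Y)$ have its conditional law given $\mathcal G$, and generate $\mathbf Z$ from $\mathbf X$ through $\mathbf v$. Put
$$
h_1=\tilde{\mathbb I}(\mathbf Y;K),\qquad h_2=\tilde{\mathbb H}(K|\mathbf Z),\qquad\rho=\tilde P_{K|\mathbf Z}.
$$
For large $n$, both $h_1$ and $h_2$ are at most $n(\kappa+1)$. By Markov's inequality, a nonnegative variable with mean at most $h_i$ is at most $h_i+n\theta$ with probability at least $\theta/(\kappa+2)$.

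### B. Impersonation

Apply this observation to $-\log\tilde P_{\mathbf Y}(\mathcal B_K)$. By (11),
$$
\tilde P\big((M,K)\in\mathcal S,\ a(K)\ge2^{-h_1-n\theta-c}\big)\ge\theta/(\kappa+2).
$$
The same event has probability at least $2^{-c}\theta/(\kappa+2)$ under the original law. Thus (10) gives
$$
\delta(\alpha)\ge2^{-o(n)}\min\{1,2^{n\alpha-h_1}\}.
$$
It follows that $E\le|h_1/n-\alpha|^++o(1)$. Since $E>0$,
$$
h_1\ge n\tau-o(n).
$$
As $h_1\le\log|\mathcal K|$, this also proves $\tau\le\kappa$.

### C. Substitution

Let $\mathcal F$ be the set of $(m,k,\mathbf x,\mathbf z)$ in the support of $\tilde P$ such that
$$
-\log\rho(k|\mathbf z)\le h_2+n\theta,\qquad\log\frac{\mathbf v(\mathbf z|\mathbf x)}{\mathbf q(\mathbf z|\mathbf x)}\le n\mathbb D(v\|q|p_n)+n\theta.
$$
The first condition has $\tilde P$-probability at least $\theta/(\kappa+2)$. Since $\mathbf X$ has type $p_n$, Chebyshev's inequality shows that the second fails with probability $O(n^{-1/2})=o(\theta)$. Hence $\tilde P(\mathcal F)\ge2^{-o(n)}$.

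On $\mathcal F$, the original law satisfies
$$
\Pr(m,k,\mathbf x)\,\mathbf q(\mathbf z|\mathbf x)\ge2^{-c}\,\tilde P(m,k,\mathbf x)\,\mathbf q(\mathbf z|\mathbf x)\ge2^{-nD-o(n)}\,\tilde P(m,k,\mathbf x,\mathbf z).
$$
Also $(m,k)\in\mathcal S$ on $\mathcal F$. Therefore (10) gives
$$
\delta(\alpha)\ge2^{-nD-o(n)}\min\{1,2^{n\alpha-h_2}\}.
$$
Thus $E\le D+|h_2/n-\alpha|^++o(1)$. Since $D<E$,
$$
h_2\ge n(\tau-D)-o(n).
$$

### D. Conclusion

Substituting these bounds into (12) and (13) yields
$$
\begin{aligned}
\tilde{\mathbb I}(\mathbf Y;M,K)&\ge n(r+\tau)-o(n),\\
\tilde{\mathbb I}(\mathbf Y;M,K)-\tilde{\mathbb I}(\mathbf Z;M,K)&\ge n(2\tau-\kappa-D)-o(n).
\end{aligned}
$$
The divergence in Lemma 12 equals $\mathbb D(\tilde P_{\mathbf Y|MK\mathbf X}\|\mathbf t|\tilde P_{MK\mathbf X})\le c=O(\log n)$. That lemma and compactness give (3) with $X\sim p$.

Now take any point of $\mathcal C$. It is a limit of achievable quadruples with exponents $E_j>0$ and associated distributions $p_j$, and we may assume that $p_j\to p$. The inequality $\tau\le\kappa$ passes to the limit.

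Let $\mathbb D(v\|q|p)\le E$. Set $v(\cdot|x)=q(\cdot|x)$ wherever $p(x)=0$, which changes nothing in (3). Then $v$ vanishes wherever $q$ does.

- If $E=0$, then $v=q$. The case already proved applies for every $j$, and compactness gives (3).
- If $E>0$, put $v_\xi=(1-\xi)v+\xi q$ for $\xi\in(0,1)$. By convexity, $\mathbb D(v_\xi\|q|p_j)<E_j$ for large $j$. Apply the case already proved. Then let $j\to\infty$ and $\xi\to0$, using compactness each time. ∎

## Appendix D: Proof of Theorem 6

### A. The finite-blocklength bound

Put $\gamma=1-\varepsilon-\delta(\alpha)$. If $\gamma\le4\cdot2^{-nr}$, then (4) holds. Otherwise set
$$
\eta=\gamma/4,\qquad c=\log(2/\gamma)\ge1,
$$
so that $\log(1/\eta)=c+1$.

Let $\psi$ be the attack of Lemma 10 for $\rho=p_{K|\mathbf Z}$. Put
$$
\mathcal G=\mathcal E\cap\{\omega_\psi(\mathbf Z,M,K)<2^{-n\alpha}\}.
$$
By (9), $\Pr(\mathcal G)\ge\gamma/2=2^{-c}$. Let $\tilde P$ be the law of all the variables conditioned on $\mathcal G$. On $\mathcal G$, Lemma 10 gives
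$$
a(K)+p(K|\mathbf Z)\le2^{-n\alpha+c+3}.
$$
By (11), $\tilde{\mathbb I}(\mathbf Y;K)\ge n\alpha-2c-3$. Likewise,
$$
\tilde{\mathbb H}(K|\mathbf Z)=\tilde{\mathbb E}\log\frac1{p(K|\mathbf Z)}-\mathbb D(\tilde P_{K|\mathbf Z}\|p_{K|\mathbf Z}|\tilde P_{\mathbf Z})\ge n\alpha-2c-3.
$$
Using (12), (13) and $\tilde{\mathbb H}(K)\le n\kappa$, we obtain
$$
\begin{aligned}
n(r+\alpha)&\le\tilde{\mathbb I}(\mathbf Y;M,K)+4c+4,\\
n(2\alpha-\kappa)&\le\tilde{\mathbb I}(\mathbf Y;M,K)-\tilde{\mathbb I}(\mathbf Z;M,K)+5c+7,\\
n(\alpha-\kappa)&\le2c+3.
\end{aligned}
$$
Lemma 12 applies with $v=q$. Since $c\ge1$, it gives
$$
\Delta\le12\sqrt{\Lambda c/n}+12c/n.
$$
Either $c>n$ or $\Delta\le24\sqrt{\Lambda c/n}$. In both cases $c\ge n\min\{1,\Delta^2/(576\Lambda)\}$. Since $\gamma=2^{1-c}$, this proves (4).

### B. The region

Let $\varepsilon+\delta<1$. The region (1) is achievable by Theorem 3. It also follows from Theorem 4 with $E=0$, since $\mathcal C_{\rm TA}$ is closed.

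For a point outside (1), we have $\Delta>0$. The function $\Delta$ is continuous, nondecreasing in $r$ and nonincreasing in $\kappa$. Thus (4) forces $\liminf(\varepsilon_n+\delta_n(\alpha_n))\ge1$, and the point is not in $\mathcal C_{\rm TA}(\varepsilon,\delta)$.

Let $\varepsilon+\delta\ge1$. A keyed, randomized code is a mixture of ordinary channel codes. Since $\varepsilon<1$, the strong converse for channel coding [10] gives $r\le C$.

Conversely, use reliable channel codes whose rates tend to $r\le C$, together with a key taking $n$ values. Bob rejects everything for $\lfloor\varepsilon n\rfloor$ of the keys and decodes normally for the others. The key rate tends to zero and the message error tends to $\varepsilon$. For every $\alpha$,
$$
\delta_n(\alpha)\le1-\lfloor\varepsilon n\rfloor/n\longrightarrow1-\varepsilon\le\delta.\qquad∎
$$

## Appendix E: Proof of Theorem 7

*(a)* Since $\Gamma_0=G(q)\ge S(q)$, Theorem 4 contains the region (1) at $E=0$. Theorem 5 with $v=q$ gives the reverse inclusion.

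For the second equivalence, let $(r,\alpha,\kappa,E)$ be achievable. Replace the decoder by the deterministic decoder that outputs $m$ if $\varphi(m|\mathbf y,k)>1/2$, and rejects if there is no such $m$. The message error at most doubles.

The new average forgery probability is maximized by a deterministic attack. For that attack the new conditional forgery probability is 0 or 1. Where it is 1, the old one exceeds $1/2$, which is at least $2^{-n\alpha}$ for large $n$. Hence the new $\bar\omega$ is at most the old $\delta(\alpha)$, and $(r,E,\kappa)\in\mathcal C_{\rm AA}$. Taking closures proves one implication.

Conversely, let $(r,E,\kappa)\in\mathcal C_{\rm AA}$ with $E>0$. Markov's inequality gives $\delta(\xi)\le2^{n\xi}\bar\omega$. Therefore $(r,\xi,\kappa+\xi,E-\xi)$ is achievable for $0<\xi<E$, and we let $\xi\to0$. If $E=0$, Fano's inequality gives $r\le C$, and Theorem 4 applies with $W=U=X$ achieving capacity.

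*(b)* For the direct part, take $W$ constant and $U=Y$, which is a function of $X$. Then $v$ depends only on $x$, and $G(v)=\mathbb H(Y|Z_v)$.

For the converse, every triple satisfies $\mathbb I(Y;U,W)\le\mathbb H(Y)$ and
$$
S(v)\le\mathbb I(Y;U|Z_v,W)\le\mathbb H(Y|Z_v).
$$
Apply Theorem 5 with the minimizing $v$.

*(c)* If $q$ is deterministic, a finite $D(v)$ forces $v=q$ on the support of the triple. Thus $\Gamma_E=G(q)\ge S(q)$ for all $E$. Combine Theorem 4 with Theorem 5 for $v=q$.

*(d)* For the direct part, take $W$ constant and $U=X$. For the converse, use the comparable minimizer $v$ in Theorem 5. The chain rule gives
$$
\begin{aligned}
S(v)={}&[\mathbb I(Y;X)-\mathbb I(Z_v;X)]-[\mathbb I(Y;W)-\mathbb I(Z_v;W)]\\
&-[\mathbb I(Y;X|U,W)-\mathbb I(Z_v;X|U,W)].
\end{aligned}\tag{16}
$$
If $t$ is less noisy than $v$, the last two brackets are nonnegative. If $v$ is less noisy than $t$, then $S(v)\le0$. In either case $S(v)\le|\mathbb I(Y;X)-\mathbb I(Z_v;X)|^+$. Finally, $\mathbb I(Y;U,W)\le\mathbb I(Y;X)$. ∎

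## Appendix F: Proof of Theorem 8

### A. Direct part

Consider $\ell=1$, with $W$ constant. Write $\mathcal L=\mathcal L(U\to Z)$, and define the distribution $\mu(z)=2^{-\mathcal L}\max_up(z|u)$. For every test channel with finite $D(v)$,
$$
\mathbb I(Z_v;U)\le\mathbb D(p_{Z_v|U}\|\mu|p_U),\qquad D(v)\ge\mathbb D(p_{Z_v|U}\|p_{Z|U}|p_U).
$$
Subtracting gives
$$
\mathbb I(Z_v;U)-D(v)\le\mathbb E\log\frac{p_{Z|U}(Z_v|U)}{\mu(Z_v)}\le\mathcal L.
$$
Hence $\Gamma_E\ge\mathbb I(Y;U)-\mathcal L$ for all $E$. Theorems 4 and 7(a) prove achievability.

For general $\ell$, apply the same argument to the $\ell$-fold channels. Pad each block with fewer than $\ell$ fixed symbols, which Bob ignores.

### B. Converse

Take codes with rates $(r,\kappa)$, with $\varepsilon_n\to0$, and with $\bar\omega\le2^{-n\alpha+o(n)}$. Fano's inequality shows that $r_n$ is bounded.

Use Appendix B with $\eta=1/4$. By (9), $\Pr((M,K)\in\mathcal S)\ge1/2$ for large $n$. Let $P'$ be the law conditioned on $(M,K)\in\mathcal S$, and put $U=(M,K)$. This conditioning leaves both channels unchanged. By Lemma 10, $\mathbb E\,b\le4\bar\omega$ for every $\rho$.

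Let $\rho(\cdot|\mathbf z)$ be the point mass at the key of a pair in $\mathcal S$ that maximizes $p(\mathbf z|m,k)$. Then
$$
16\bar\omega\ge\sum_{\mathbf z}\max_{(m,k)\in\mathcal S}p(m,k,\mathbf z)=2^{\mathcal L(U\to\mathbf Z)-n(r_n+\kappa_n)}.
$$
Therefore
$$
\mathcal L(U\to\mathbf Z)\le n(r_n+\kappa-\alpha)+o(n). \tag{17}
$$

The event $\{\mathbf Y\in\mathcal B_K\}$ has $P'$-probability $1-o(1)$, by (9). Under $P'_K\times P'_{\mathbf Y}$, its probability is at most
$$
4\,\mathbb E\big[a(K)1\{(M,K)\in\mathcal S\}\big]\le64\bar\omega.
$$
Data processing for divergence gives $\mathbb I'(\mathbf Y;K)\ge n\alpha-o(n)$. In particular, $\alpha\le\kappa$.

Also $\mathbb H'(M|K)\ge nr_n-1$, and the message error under $P'$ is at most $2\varepsilon_n$. By Fano's inequality, $\mathbb I'(\mathbf Y;M|K)\ge nr_n-o(n)$. Thus
$$
\mathbb I'(\mathbf Y;U)\ge n(r_n+\alpha)-o(n).
$$
Subtracting (17) gives
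$$
\mathbb I'(\mathbf Y;U)-\mathcal L(U\to\mathbf Z)\ge n(2\alpha-\kappa)-o(n).
$$
The point $(r,\alpha,\kappa)$ is therefore a limit of points satisfying the stated inequalities with $\ell=n$. ∎

## Appendix G: Proof of Theorem 9

If $\mathbb I(Z;U|W)=0$, then $p_{Z|W}=p_{Z|U,W}$. Every test channel then satisfies
$$
\mathbb I(Z_v;U|W)\le\mathbb D(p_{Z_v|U,W}\|p_{Z|W}|p_{UW})\le D(v).
$$
Hence $\Gamma_E\ge\mathbb I(Y;U|W)=S(q)$, and Theorems 4 and 7(a) give $\mathcal C_0\subseteq\mathcal C_{\rm AA}$. Theorem 7(a) and Theorem 5 with $v=q$ give $\mathcal C_{\rm AA}\subseteq\mathcal C_{\rm TA}$.

*(a)* Let $(r,\alpha,\kappa)\in\mathcal C_{\rm AA}$ lie on the secrecy face, and put $R=r+\alpha$. If $\alpha=0$, the capacity-achieving triple $W=U=X$ places the point in $\mathcal C_0$. So assume that $\alpha>0$.

For small $\xi>0$, define
$$
v_\xi(z|x)=\frac{q(z|x)-\xi\,1\{z=z_0\}}{1-\xi}.
$$
This is a channel with the same support as $q$, and it differs from $q$ by $O(\xi)$. Bounding divergence by the $\chi^2$-distance gives $\mathbb D(v_\xi\|q|p)\le c\,\xi^2$, for a constant $c$ independent of $p$.

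The channel $q$ is a mixture of $v_\xi$ and a constant channel, with weights $1-\xi$ and $\xi$. Convexity of mutual information in the channel gives
$$
\mathbb I(Z;U|W)\le(1-\xi)\,\mathbb I(Z_{v_\xi};U|W).
$$
Consequently, $S(v_\xi)\le S(q)-\xi\,\mathbb I(Z;U|W)$.

By Theorem 7(a), $(r,0,\kappa,\alpha)\in\mathcal C$. When $c\,\xi^2\le\alpha$, Theorem 5 supplies a triple with $\mathbb I(Y;U,W)\ge R$ and
$$
\sigma(R)=2\alpha-\kappa\le c\,\xi^2+S(q)-\xi\,\mathbb I(Z;U|W).
$$
By the definition of $\sigma$, this triple has $S(q)\le\sigma(R)$. Therefore
$$
\mathbb I(Z;U|W)\le c\,\xi,\qquad S(q)\ge\sigma(R)-c\,\xi^2.
$$
Let $\xi\to0$. Compactness gives a triple with $\mathbb I(Y;U,W)\ge R$, $\mathbb I(Z;U|W)=0$ and $S(q)\ge\sigma(R)$. Hence the point lies in $\mathcal C_0$.

*(b)* If $\mathcal C_0=\mathcal C_{\rm TA}$, the inclusions above give $\mathcal C_{\rm AA}=\mathcal C_{\rm TA}$.

Conversely, assume that $\mathcal C_{\rm AA}=\mathcal C_{\rm TA}$, and take a point of this region with $R=r+\alpha$. Choose a triple attaining $\sigma(R)$, and put $R'=\mathbb I(Y;U,W)\ge R$. Then $\sigma(R')=\sigma(R)\ge0$. If this triple has $\mathbb I(Z;U|W)=0$, the point is in $\mathcal C_0$.

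Otherwise $\sigma(R')<\mathbb I(Y;U|W)\le R'$. Choose $\alpha'\in(\sigma(R'),R')$. The point
$$
\big(R'-\alpha',\ \alpha',\ 2\alpha'-\sigma(R')\big)
$$
lies on the secrecy face. By (a), some triple has $\mathbb I(Z;U|W)=0$, $\mathbb I(Y;U,W)\ge R'$ and $S(q)\ge\sigma(R')$. That triple places the original point in $\mathcal C_0$.

*(c)* If the rows of $q$ are linearly independent, then $\mathbb I(Z;U|W)=0$ forces $p_{X|U,W}=p_{X|W}$. Thus $S(q)=0$ for every such triple, and
$$
\mathcal C_0=\{(r,\alpha,\kappa):r+\alpha\le C,\ 2\alpha\le\kappa\}.
$$
If $\sigma(0)=0$, this is the region (1). If $\sigma(0)>0$, then (1) contains points with $\alpha=\kappa>0$, and these are not in $\mathcal C_0$. The claim follows from (b). ∎
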